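\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\prcat}{\mathtt{PRCatSpec}}
\DeclareMathOperator{\cone}{\mathtt{Cone}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cat}{{}^{\frown}}

\title{Categoricity spectra of linear orders below the second jump}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every Turing degree $\mathbf{d}$ which is c.e.\ in and above $\mathbf{0}'$ and satisfies $\mathbf{d}'=\mathbf{0}'''$ is the strong degree of categoricity of a linear order with blocks of size at most six. In particular, a linear order can have degree of categoricity strictly between $\mathbf{0}'$ and $\mathbf{0}''$. We deduce that infinitely many primitive recursive categoricity spectra of linear orders lie strictly between the $\Delta^0_2$ and $\Delta^0_3$ cones. We also construct a linear order of degree $\mathbf{0}''$ for which the Turing and primitive recursive notions do not coincide.
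\end{abstract}

\maketitle

\section{Introduction}

Two computable copies of a structure need not be computably isomorphic, and a basic task of computable structure theory is to measure by how much they can differ. The \emph{degree of categoricity} of a computable structure \cite{fkm10} is the least Turing degree, if there is one, that computes an isomorphism for every pair of computable copies. It is \emph{strong} if there is a single pair of computable copies all of whose isomorphisms compute it. Among arbitrary structures such degrees are plentiful.

\begin{theorem}[\cite{fkm10,cn22}]
Every degree that is d.c.e.\ in and above some $\mathbf{0}^{(n)}$, and every degree below $\mathbf{0}'$, is a strong degree of categoricity.
\end{theorem}

The structures behind this theorem are designed for coding. In a familiar algebraic class one expects far fewer degrees, and linear orders are a standard test case. At the first two levels, relative categoricity of linear orders is completely understood.

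\begin{theorem}[\cite{gd80,rem81,mccoy03}]
Let $L$ be a computable linear order with endpoints.
\begin{enumerate}
\item $L$ is computably categorical iff it has finitely many adjacent pairs.
\item $L$ is relatively $\Delta^0_2$-categorical iff it is a finite sum of intervals of types $n$, $\omega$, $\omega^*$, $\zeta$ and $n*\eta$, where each interval of type $n*\eta$ has a supremum and an infimum.
\end{enumerate}
\end{theorem}

Higher up there is enough room for coding, and Frolov \cite{fro15} realised many degrees above $\mathbf{0}''$ by linear orders. As far as we know, every degree of categoricity previously found for a linear order is $\mathbf{0}$, is $\mathbf{0}'$, or computes $\mathbf{0}''$.

A similar picture has emerged for \emph{punctual structures} \cite{kmn17}, which have domain $\omega$ and primitive recursive operations and relations. Bazhenov, Koh and Ng \cite{bkn26a} asked how closely the primitive recursive complexity of isomorphisms follows their Turing complexity in natural classes. In every linear order that they examined, the two agree and are given by a level of the arithmetical hierarchy. They found a counterexample among injection structures \cite{bkn26b}, but the question remained for linear orders from the third level on.

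\subsection{Preliminaries}

For total functions, $f\leq_{PR}g$ means that $f$ is obtained from $g$ by a primitive recursive scheme \cite{km21}. We identify a function with its PR-degree.

\begin{definition}[\cite{bk21}]
Let $A$ be punctual. The spectrum $\prcat(A)$ consists of those $f$ such that every punctual $B\cong A$ admits an isomorphism $h:A\to B$ with $h,h^{-1}\leq_{PR}f$. The set $\cone(\Delta^0_\alpha)$ consists of those $f$ such that $g\leq_{PR}f$ for all total $\Delta^0_\alpha$ functions $g$.
\end{definition}

We write $L_0*L_1$ for the result of replacing each point of $L_1$ by $L_0$. The known spectra of linear orders include the following.

\begin{theorem}[\cite{bk21,bkn26a}]\label{thm:known}
Let $L$ be an infinite punctual linear order. If $L$ is computably categorical, then $\prcat(L)=\cone(\Delta^0_1)$. If it is relatively $\Delta^0_2$-categorical but not computably categorical, as $2*\eta$ is, then $\prcat(L)=\cone(\Delta^0_2)$. If it is $\omega*\eta$ or $\omega+\eta$, then $\prcat(L)=\cone(\Delta^0_3)$.
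\end{theorem}

Call a degree $\mathbf{d}$ \emph{high over $\mathbf{0}'$} if it is c.e.\ in and above $\mathbf{0}'$ and $\mathbf{d}'=\mathbf{0}'''$. A set is \emph{high over $\emptyset'$} if it is $\Sigma^0_2$ and has such a degree. We use three classical results, each relativised to $\emptyset'$.

\begin{fact}\label{fact:classical}
\
\begin{enumerate}[label=(\alph*)]
\item (Sacks' jump and density theorems, see \cite{soare87}.) Infinitely many degrees strictly between $\mathbf{0}'$ and $\mathbf{0}''$ are high over $\mathbf{0}'$.
\item (Martin \cite{martin66}.) If $C$ is high over $\emptyset'$, then there are uniformly $\emptyset'$-computable functions $\nu_0\leq\nu_1\leq\dots$ whose limit $\nu$ is finite, is computable in $C$, and dominates every total $\Delta^0_2$ function.
\item (Jockusch and Shore \cite{js83}.) For every $e$ there is a $\Sigma^0_2$ set $C\geq_T\emptyset'$ with $C\oplus W_e^C\equiv_T\emptyset''$.
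\end{enumerate}
\end{fact}

For (b), Martin's theorem gives a dominating function computable in $C$. By the modulus lemma it has a $\emptyset'$-computable approximation with a $C$-computable modulus, and we take running maxima.

\medskip

In this article we show that both pictures break down between the first and second jump. The main result, Theorem \ref{thm:main}, is that every degree high over $\mathbf{0}'$ is the strong degree of categoricity of a linear order. Theorem \ref{thm:between} deduces that infinitely many spectra of linear orders lie strictly between $\cone(\Delta^0_3)$ and $\cone(\Delta^0_2)$. Theorem \ref{thm:differ} gives a linear order with strong degree of categoricity $\mathbf{0}''$ whose spectrum is not $\cone(\Delta^0_3)$. So for linear orders, the Turing degree of categoricity does not determine the primitive recursive spectrum.

The difficult part is the upper bound, since we must control every computable copy of the order. We adapt the method of pushing on isomorphisms, used for trees with labels in \cite{dkllmt15}, and combine it with high permitting. A linear order carries no labels, and a block that is small now may grow later. We use finite words of block sizes in place of labels, and we change these words in such a way that a copy can follow in only one manner.

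\section{Linear Orders with Bounded Blocks}\label{sec:blocks}

The \emph{block} $[a]$ of an element $a$ is the set of elements at finite distance from $a$. If all blocks of a computable linear order have size at most $N$, then two elements share a block iff the closed interval between them has at most $N$ elements. Hence $\emptyset'$ decides whether they do.

\begin{notation}
Fix a computable listing $q_0,q_1,\dots$ of $\Q$, and call $i$ the \emph{index} of $q_i$. A \emph{colouring} is a function $F:\Q\to\{1,\dots,5\}$ that is the limit of uniformly $\emptyset'$-computable functions $F_0\leq F_1\leq\dots$. We put
\[
L(F)=\{(q,i)\mid q\in\Q,\ i<F(q)\},\qquad L^+(F)=L(F)+6+2*\eta,
\]
where $L(F)$ is ordered lexicographically. The blocks of $L(F)$ are its columns.
\end{notation}

It is known that such orders have computable copies \cite{fz09}. We need some control over the ends of the blocks, so we include a proof.

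\begin{lemma}\label{lem:copy}
For every colouring $F$ there are a computable order $A$ and an isomorphism $L(F)\to A$ such that $\emptyset'$ computes, from $q$, the least element of the image of the column of $q$. The same holds with `greatest' in place of `least'.
\end{lemma}

\begin{proof}
Fix a machine which, with oracle $\emptyset'$ and input $n$, outputs the table of $F_n$ on $q_0,\dots,q_n$. At each stage we have a finite linear order and a list $\emptyset=p_0\subseteq p_1\subseteq\dots\subseteq p_n$ of finite order-preserving maps from $\Q\times\omega$ into it. Each map is defined on an initial segment of every column, and sends this segment to consecutive elements. The map $p_{i+1}$ is labelled with a computation of the machine on input $i$ from the current approximation to $\emptyset'$.

\medskip

\emph{Construction:} At each stage, discard any map whose computation has been destroyed, together with all later maps. Let $p_n$ be the last survivor. If the machine currently halts on $n$, extend $p_n$ to $p_{n+1}$ in two moves. First, for each element outside the range of $p_n$, choose an unused column and send its least point to that element. No such element lies inside the image of a column, so the density of $\Q$ lets us preserve order. Second, add new elements until, for each $i\leq n$, the map is defined on at least as many points of the column of $q_i$ as the table prescribes. The new elements of a column go directly after its old ones, so all maps on the list keep the required properties.

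\medskip

\emph{Verification:} By induction, each $p_n$ is eventually permanent, its label is then a true computation, and $\emptyset'$ can find it. Let $p$ be the union of the permanent maps. Its domain is $L(F)$. It is onto the order $A$ that we built, because $p_{n+1}$ covers every element enumerated before it was defined. The required element is $p(q,0)$. For the second statement, apply the first to $q\mapsto F(-q)$ and reverse the order.
\end{proof}

\begin{lemma}\label{lem:lower}
For every colouring $F$, there are two computable copies of $L^+(F)$ such that every isomorphism between them computes $F\oplus\emptyset'$.
\end{lemma}

\begin{proof}
Let $A$ and $A'$ be the two copies from Lemma \ref{lem:copy}. Write $a_q$ for the least element of the $q$-th block of $A$, and $a'_q$ for the greatest element of the $q$-th block of $A'$. Let $E$ be a copy of $2*\eta$ with computable adjacency relation, and let $E'$ be a computable copy whose adjacency relation computes $\emptyset'$. To build $E'$, reserve a pair for each $n$, and separate it into two blocks if $n$ enters $\emptyset'$.

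Let $h:A+6+E\to A'+6+E'$ be an isomorphism. There is only one block of size $6$, so $h$ maps $A$ onto $A'$ and $E$ onto $E'$. Hence $h$ computes the adjacency relation of $E'$, and so it computes $\emptyset'$. Given $q$, use $\emptyset'$ to find $r$ with $a'_r\in[h(a_q)]$. Then $h(a_q)$ and $a'_r$ are the two ends of a block of size $F(q)$, and $\emptyset'$ can count the elements between them.
\end{proof}

\section{Degrees of Categoricity}\label{sec:degrees}

\begin{theorem}\label{thm:main}
If $\mathbf{d}$ is high over $\mathbf{0}'$, then there is a computable linear order, all of whose blocks have size at most $6$, with strong degree of categoricity $\mathbf{d}$.
\end{theorem}

We divide the proof into Lemmas \ref{lem:main} and \ref{lem:upper}. They involve a set $C$ that gives permissions and a set $D$ that is coded. Theorem \ref{thm:main} only needs $C=D$, but Section \ref{sec:pr} uses the general case.

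\begin{lemma}\label{lem:main}
Let $C$ be high over $\emptyset'$, and let $D\geq_T C$ be $\Sigma^0_2$. There is a colouring $F$ with the following properties.
\begin{enumerate}
\item $F\oplus\emptyset'\equiv_T D$.
\item For every computable $B\cong L(F)$, there is a $C$-computable $\theta:\Q\to B$ such that $q\mapsto[\theta(q)]$ is an order isomorphism from $\Q$ onto the blocks of $B$, and $[\theta(q)]$ has size $F(q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The construction uses the oracle $\emptyset'$. Fix a $\emptyset'$-computable enumeration $(D_s)$ of $D$, and take $\nu_s$ and $\nu\leq_T C$ from Fact \ref{fact:classical}(b). The colours at the end of stage $s$ are given by $F_s$. Initially the rationals $0$ and $1$ have colour $5$, and all others have colour $1$.

\medskip

\emph{Letters and steps:} A \emph{letter} is a rational whose current colour exceeds $1$, and a \emph{guard} is a letter of colour $2$. There are finitely many letters at each stage, and those in a given interval spell a word over $\{2,3,4,5\}$. A \emph{gap} is the open interval between two consecutive letters. We allow two kinds of \emph{step}.
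\begin{itemize}
\item An \emph{insertion} chooses finitely many gaps, none of which has a guard as an endpoint. In each of them it turns finitely many points into guards, including the point of least index. We say that these gaps are \emph{split}.
\item A \emph{promotion} raises the colours of some existing letters.
\end{itemize}
The point of these rules is that a single step can be imitated in only one way.

\begin{itemize}
\item[$(*)$] Let $M$ be an open interval whose endpoints, at stage $t$, are letters but not guards. Suppose that from stage $t$ to stage $t'$ the colours in $M$ change only by one step and by some changes from $4$ to $5$. Let $\pi$ be a strictly increasing map from the letters in $M$ at stage $t$ to those at stage $t'$, with $F_{t'}(\pi(q))\geq F_t(q)$ for all $q$. Then $\pi$ is the identity.
\end{itemize}
Indeed, if the step is a promotion, then $\pi$ is a strictly increasing self-map of a finite set. If it is an insertion, then the letters of colour at least $3$ are the same at both stages. The map $\pi$ sends this finite set into itself, and so fixes it pointwise. These letters cut $M$ into intervals, each of which is preserved by $\pi$. An interval that contained a guard at stage $t$ received no new letter, so $\pi$ fixes its guards too.

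\medskip

\emph{Reading the copies:} Let $(B_j)$ list the partial computable binary relations on $\omega$. At stage $s$ we ask $\emptyset'$ whether $B_j$ linearly orders $\{0,\dots,s\}$. We also ask whether `the closed interval of $B_j$ between $x$ and $y$ has at most five elements' is an equivalence relation on this set with convex classes. If so, the \emph{letters} of $B_j$ at stage $s$ are the classes with at least two elements, and the \emph{colour} of a letter is its size. If not, $B_j$ has no letters at stage $s$. When $B_j\cong L(F)$, the classes are the enumerated parts of the blocks, and we identify each with its block. In that case letters persist and their colours never decrease.

An \emph{occurrence} of a word is a sequence of consecutive letters that spells it. The \emph{oldest} occurrence at stage $s$ is the one that has been an occurrence without interruption for the longest time. Ties go to the leftmost.

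\medskip

\emph{The strategy for $B_j$:} A \emph{node} is a finite string over $\omega\cup\{\infty\}$, and nodes of length $\langle j,i\rangle$ \emph{work for} $B_j$. Assign to each node $\sigma$ two \emph{landmarks} $\Lambda_\sigma$ and $\Lambda'_\sigma$. These are words of the form $3\,5^m\,4$, with no $m$ used twice. When first visited, $\sigma$ is given a gap $I_\sigma=(u,v)$; the root is given $(0,1)$. It writes the word $4\,\Lambda_\sigma\Lambda'_\sigma$ into this gap. The first letter written is its \emph{coding letter} $c_\sigma$. Two of the resulting gaps receive names:
\[
u\quad\underbrace{\hspace{1.6cm}}_{W_\sigma}\quad c_\sigma\quad\Lambda_\sigma\quad\underbrace{\hspace{1.6cm}}_{M_\sigma}\quad\Lambda'_\sigma\quad v.
\]
The names $I_\sigma$, $W_\sigma$ and $M_\sigma$ continue to denote these fixed intervals of $\Q$ after they are split.

The node allows one step at a time in $M_\sigma$, and only after $B_j$ has reproduced the current word. By $(*)$, this leaves $B_j$ no freedom there. Since $B_j$ may never catch up, the other nodes work in $W_\sigma$ while $\sigma$ waits. That work is not watched by $\sigma$, so $\sigma$ erases it whenever the wait ends. If this happens infinitely often, then $W_\sigma$ becomes a copy of $5*\eta$. Finally, a wait may end only with the permission of $\nu$. This lets $C$ predict which gaps will be split.

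\medskip

\emph{Construction:} On each visit, a node either makes one step or passes the visit to a child. On its first visit, $\sigma$ inserts $1+|\Lambda_\sigma|+|\Lambda'_\sigma|$ guards into $I_\sigma$. On its second, it promotes them to spell $4\,\Lambda_\sigma\Lambda'_\sigma$. It then runs through cycles $k=0,1,\dots$, each with three phases.
\begin{description}
\item[Phase 1] On its next visit, $\sigma$ opens a \emph{request}. It passes this visit to $\sigma\cat k$, and does the same with all later visits until the request is \emph{granted}. The interval $I_{\sigma\cat k}$ is the rightmost gap in $W_\sigma$ at the time the request is opened.
\item[Phase 2] After the grant, $\sigma$ uses three visits to make three steps. First it promotes every letter in $W_\sigma$ to colour $5$, which \emph{cancels} $\sigma\cat k$ and all its extensions. Next it inserts one guard into every gap in $W_\sigma$. Last it promotes these guards to colour $5$.
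\item[Phase 3] It passes one visit to $\sigma\cat\infty$, where $I_{\sigma\cat\infty}=M_\sigma$.
\end{description}

At stage $s>0$ we visit the root, and follow the visit down until some node makes a step. This must happen, since a node visited for the first time makes a step. Thus there is exactly one step at each stage. Next, whenever $|\sigma|\in D_s$ and $c_\sigma$ has colour $4$, we give $c_\sigma$ colour $5$. We call this \emph{coding}, and do not count it as a step.

Finally we examine the requests. Consider a request, not yet matched, of an uncancelled node $\sigma$ working for $B_j$. It is \emph{matched} at stage $s$ if both landmarks of $\sigma$ occur in $B_j$, the oldest occurrence of $\Lambda_\sigma$ lies to the left of the oldest occurrence of $\Lambda'_\sigma$, and the letters between them spell the current word of $M_\sigma$. For each $j$, number the requests of all nodes working for $B_j$ in the order in which they are opened. A request with number $n$ that is matched at stage $t$ is granted at the end of the first stage $s\geq t$ with $\nu_s(n)\geq t$, if there is one. So it is granted iff it is matched by stage $\nu(n)$.

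\medskip

\emph{Verification:} A cancelled node is never visited again, and incomparable uncancelled nodes have disjoint intervals. After its first two steps, a node $\sigma$ makes steps only in $W_\sigma$. It follows that $I_\sigma$ is still a gap when $\sigma$ is first visited, that its endpoints are not guards, and that all insertions obey the rules. It also follows that the landmarks written by $\sigma$ are neither split nor recoloured unless $\sigma$ is cancelled. Let $F=\lim_sF_s$.

Define the \emph{true path} as follows. The root is on it. If $\sigma$ is on it and all of its requests are granted, then $\sigma\cat\infty$ is on it. Otherwise, $\sigma\cat k$ is on it, where $k$ is the last cycle of $\sigma$. Nodes on the true path are visited infinitely often and are never cancelled. We prove five statements.

\medskip

(i) \emph{Every point of $(0,1)$ either becomes a letter or lies in a gap that is never split. If $\sigma$ is on the true path, then $\Q\setminus I_\sigma$ is a finite union of points and intervals on each of which $F$ is constant.}

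Each time the gap containing $q_i$ is split, a point of index at most $i$ becomes a letter. This proves the first assertion. We call a gap that is never split \emph{permanent}.

The second assertion holds for the root, and we continue by induction. If $\sigma\cat k$ is on the true path, then almost all visits to $\sigma$ are passed to it, so $I_\sigma\setminus I_{\sigma\cat k}$ contains finitely many letters. If $\sigma\cat\infty$ is on the true path, then every gap in $W_\sigma$ is split in every cycle. Hence every point of $W_\sigma$ becomes a letter, and $F$ has constant value $5$ there. The rest of $I_\sigma\setminus M_\sigma$ contains finitely many letters.

\medskip

(ii) \emph{$C$ decides whether a given gap is permanent.}

We first show, by recursion on nodes, that $C$ decides whether a node is visited at least $r$ times. The root is visited at every stage. Suppose that we have a procedure for $\sigma$. We can decide whether a request with number $n$ is ever granted, by running the construction to stage $\nu(n)$. So we can follow $\sigma$ through its instructions, deciding at each point whether the visit or grant that it awaits ever comes, and finding it if it does. Following $\sigma$ through $r$ cycles answers the question for $\sigma\cat\infty$. Following it to the start of cycle $k$, and then for $r$ visits, answers it for $\sigma\cat k$. The same procedure finds the next insertion and the next promotion of any node after a given stage, or shows that there is none.

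Let $G$ be a gap at stage $s>0$, and suppose that it is later split by $\rho$. This happens at the first insertion of $\rho$ after stage $s$, because an insertion by $\rho$ splits either $I_\rho$ itself or every gap in $W_\rho$. Moreover, either $\rho$ was visited by stage $s$, or $\rho$ is $\tau\cat\infty$ or $\tau\cat k$ with $k\leq s$, where $\tau$ was visited by stage $s$. Otherwise the first insertion of the parent of $\rho$, or the parent's insertion in cycle $k-1$, would come after stage $s$ and would split $G$ before $\rho$ does. This leaves finitely many candidates for $\rho$. We find their next insertions and see whether any of them splits $G$.

\medskip

(iii) \emph{$F\oplus\emptyset'\equiv_T D$.}

By (i) and (ii), $C$ decides whether a given point becomes a letter. Suppose that $q$ is a letter at stage $s$. Its next change of colour, if any, is caused either by coding or by the next promotion of a node that was visited by stage $s$. The set $D$ decides the first possibility and $C$ decides the second. As there are only five colours, $F\leq_T D$.

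Conversely, if $n\in D$, then no node $\sigma$ of length $n$ has $F(c_\sigma)=4$. If $n\notin D$, then the node of length $n$ on the true path has $F(c_\sigma)=4$. So both $D$ and its complement are c.e.\ in $F\oplus\emptyset'$.

\medskip

(iv) \emph{Suppose that $B_j\cong L(F)$, and that $\sigma$ writes its landmarks and is never cancelled. Then each landmark of $\sigma$ has exactly one occurrence among the final letters of $B_j$, and this is the oldest occurrence at almost all stages.}

A letter with final colour $3$ is the first letter of a landmark written by a node that is never cancelled. That landmark stays intact, and different landmarks have different lengths. So each landmark of $\sigma$ has exactly one occurrence among the final letters of $L(F)$, and hence of $B_j$. Call it the \emph{true} occurrence. It is an occurrence from some stage on. Any other occurrence is eventually spoiled by a new letter or a rise in colour, and then it never returns. Only finitely many occurrences appear no later than the true one, so the true one is eventually the oldest.

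\medskip

(v) \emph{If $B_j\cong L(F)$, then there is a node $\sigma$ working for $B_j$ such that $\sigma\cat\infty$ is on the true path.}

Consider a request of any node $\sigma$ working for $B_j$, whether or not $\sigma$ is on the true path. Suppose that the request is never matched and $\sigma$ is never cancelled. Then no further step is made in $M_\sigma$, so its word is eventually constant. The same finite word lies between the true occurrences in $B_j$. By (iv) the request is matched at some stage, a contradiction.

Infinitely many nodes on the true path work for $B_j$, so there are infinitely many requests for $B_j$. Let $T(n)$ be the first stage by which request number $n$ has been matched or its node has been cancelled. Then $T$ is a total $\Delta^0_2$ function, and so $T(n)\leq\nu(n)$ for almost all $n$. Nodes on the true path are never cancelled. Therefore all but finitely many of those working for $B_j$ have every request granted.

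\medskip

\emph{Computing $\theta$:} Let $B=B_j\cong L(F)$, and take $\sigma$ as in (v). Any isomorphism maps the landmarks of $\sigma$ to their true occurrences in $B$. By (i), the part of $L(F)$ outside $M_\sigma$ is a finite sum of single blocks and orders of type $n*\eta$. Fix one isomorphism, and non-uniformly fix the corresponding finitely many blocks of $B$ that separate these pieces. On each piece, $\emptyset'$ defines $\theta$ by back and forth. It remains to map $M_\sigma$ onto the part $B^*$ of $B$ between the true occurrences.

Let $t_k$ be the stage at which the request of cycle $k$ of $\sigma$ is matched. By (iv), there is $k_0$ such that the match uses the true occurrences for all $k\geq k_0$. For such $k$, let $\theta_k$ be the order isomorphism from the letters in $M_\sigma$ at stage $t_k$ to the letters in $B^*$ at stage $t_k$. It preserves the current colours. Exactly one step is made in $M_\sigma$ between $t_k$ and $t_{k+1}$, namely in Phase 3 of cycle $k$. Since letters of $B$ persist and their colours do not decrease, $(*)$ applies to $\pi=\theta_{k+1}^{-1}\circ\theta_k$. Hence $\theta_k\subseteq\theta_{k+1}$.

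The union of these maps is thus a partial $\emptyset'$-computable order isomorphism from the final letters in $M_\sigma$ onto the blocks of $B^*$ of size at least $2$. Colours agree at every $t_k$, so they agree in the limit. We let $\theta$ pick an element of the corresponding block.

The endpoints of a permanent gap in $M_\sigma$ now correspond to two blocks of $B$ with only singleton blocks between them. These singletons form a copy of $\eta$, and we map the gap onto them by back and forth, uniformly in the gap. By (i), this defines $\theta$ on all of $M_\sigma$. Every singleton block of $B^*$ is reached. Indeed, it lies between two larger blocks with no larger block between them, since this is true in $L(F)$ by (i), and those two blocks correspond to the endpoints of a permanent gap. To compute $\theta(q)$ from $C$, run the construction until $q$ becomes a letter or (ii) shows that its gap is permanent. Lemma \ref{lem:main} is proved.
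\end{proof}

\begin{lemma}\label{lem:upper}
Let $C$, $D$ and $F$ be as in Lemma \ref{lem:main}, and let $A$ and $B$ be computable copies of $L^+(F)$. There are an isomorphism $h:A\to B$ and partial $C$-computable functions $\psi,\psi'$ such that
\[
h(a)=\psi(a,|[a]|)\quad\text{and}\quad h^{-1}(b)=\psi'(b,|[b]|)
\]
for all $a\in A$ and $b\in B$. Moreover, $h\leq_T D$.
\end{lemma}

\begin{proof}
Cut each copy at its block of size $6$. Lemma \ref{lem:main} gives maps $\theta_A$ and $\theta_B$ for the two initial parts, and we pair $[\theta_A(q)]$ with $[\theta_B(q)]$. On the final parts, $\emptyset'$ pairs the blocks by back and forth. So $C$ computes, in both directions, an order isomorphism between the blocks of $A$ and those of $B$ that preserves size. Given $a$ and $n=|[a]|$, search with $\emptyset'$ for $n$ elements of $[a]$ and $n$ elements of the paired block, and match them in order. This defines $h$ and $\psi$, and $\psi'$ is symmetric. Finally, $|[a]|=F(q)$ for $a\in[\theta_A(q)]$, so $D$ computes the block sizes of $A$.
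\end{proof}

To finish, choose a $\Sigma^0_2$ set $D\in\mathbf{d}$ and apply Lemma \ref{lem:main} with $C=D$. By Lemma \ref{lem:upper}, $\mathbf{d}$ computes an isomorphism between any two computable copies of $L^+(F)$. By Lemma \ref{lem:lower}, there are two computable copies all of whose isomorphisms compute $F\oplus\emptyset'\equiv_T D$. Theorem \ref{thm:main} is proved.

\medskip

Together with Fact \ref{fact:classical}(a), this gives the following.

\begin{corollary}
Infinitely many degrees strictly between $\mathbf{0}'$ and $\mathbf{0}''$ are strong degrees of categoricity of linear orders.
\end{corollary}

\section{Primitive Recursive Spectra}\label{sec:pr}

We first pass from computable copies to punctual ones by the usual padding (compare \cite{kmn17}).

\begin{lemma}\label{lem:punctual}
Every computable linear order $B$ without a least element is computably isomorphic to a punctual order.
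\end{lemma}

\begin{proof}
We build $P$ and an isomorphism $P\to B$. At every stage, add a new least element to $P$. Meanwhile, carry out the following two tasks alternately, spending one machine step on them per stage. The first task maps the rightmost unassigned element of $P$ to some element of $B$ to the left of the current range. The second takes the least-numbered $b$ outside the range. If $b$ lies to the left of the range, it becomes the image of the rightmost unassigned element. Otherwise, it becomes the image of a new element, placed appropriately among the assigned ones. The unassigned elements always form an initial segment, and each is eventually assigned. Every stage adds an element and fixes its position in primitive recursive time, so $P$ is punctual.
\end{proof}

In particular, we may take $L^+(F)$ to be punctual.

\begin{theorem}\label{thm:between}
Let $\mathbf{d}<\mathbf{0}''$ be high over $\mathbf{0}'$, and let $L$ be a punctual copy of the order from Theorem \ref{thm:main}. Then
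\[
\cone(\Delta^0_3)\subsetneq\prcat(L)\subsetneq\cone(\Delta^0_2),
\]
and $\mathbf{d}$ is the greatest lower bound of the Turing degrees of the members of $\prcat(L)$. Hence infinitely many spectra of linear orders lie strictly between these two cones.
\end{theorem}

\begin{proof}
We use a standard consequence of the Kleene--Post--Spector method.
\begin{itemize}
\item[$(\dagger)$] If $X\not\leq_T Y$, then there is $f\not\geq_T X$ such that $g\leq_{PR}f$ for all total $g\leq_T Y$.
\end{itemize}
To see this, build $f$ in stages, so that at each stage finitely many $Y$-computable columns and finitely many other values are fixed. At stage $e$, if fixing finitely many further values can make $\Phi_e^f$ converge and disagree with $X$ somewhere, do so. If not, then $\Phi_e^f=X$ would let $Y$ compute $X$ by a search. Then fill the undefined part of column $e$ according to the $e$-th total $Y$-computable function. That function differs finitely from the column, so it is $\leq_{PR}f$.

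\medskip

\emph{The greatest lower bound:} By Lemma \ref{lem:punctual}, the two copies witnessing that $\mathbf{d}$ is strong may be taken to be punctual. So every member of $\prcat(L)$ computes $\mathbf{d}$. On the other hand, $\prcat(L)$ contains every $f$ that is PR-above all total $\mathbf{d}$-computable functions. By $(\dagger)$, no degree $\mathbf{x}\not\leq\mathbf{d}$ is a lower bound.

\medskip

\emph{The inclusions:} Since $\mathbf{d}\leq\mathbf{0}''$, we have $\cone(\Delta^0_3)\subseteq\prcat(L)$. The inclusion is strict because some member of $\prcat(L)$ does not compute $\mathbf{0}''$.

Let $P$ be a punctual copy of $L(F)$, and let $E,E'$ be any punctual copies of $2*\eta$. Then $P+6+E$ and $P+6+E'$ are punctual copies of $L$, and every isomorphism between them restricts to one from $E$ to $E'$. So $\prcat(L)\subseteq\prcat(2*\eta)=\cone(\Delta^0_2)$, by Theorem \ref{thm:known}. As $\mathbf{d}>\mathbf{0}'$, $(\dagger)$ gives a member of $\cone(\Delta^0_2)$ that does not compute $\mathbf{d}$. Thus this inclusion is strict too.

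Different degrees $\mathbf{d}$ give different spectra, and Fact \ref{fact:classical}(a) provides infinitely many of them. Theorem \ref{thm:between} is proved.
\end{proof}

The last theorem shows that the spectrum can differ from the expected cone even when the degree of categoricity is exactly $\mathbf{0}''$.

\begin{theorem}\label{thm:differ}
There is a punctual linear order $L$ with strong degree of categoricity $\mathbf{0}''$ such that $\prcat(L)\neq\cone(\Delta^0_3)$.
\end{theorem}

\begin{proof}
For a set $X$, let $J^X(\langle e,x\rangle)$ be $\Phi_e^X(x)+1$ if this converges, and $0$ otherwise. We find a set $C$, high over $\emptyset'$, with $J^C\notin\cone(\Delta^0_3)$. We then build $L$ with $J^C\in\prcat(L)$.

\medskip

\emph{Choosing $C$:} Let $(\Psi_e)$ list the unary primitive recursive schemes, and put
\[
G(x)=\max_{e\leq x}\Psi_e^{J^X}(x).
\]
Then $G$ eventually bounds every function $\leq_{PR}J^X$. Also $G\leq_T X'$ uniformly in $X$, so $G$ has an $X$-computable approximation $G_s$, uniformly in $X$.

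We enumerate a set $V=V^X$, c.e.\ in $X$, by finite injury. At stage $s$, each $n\leq s$ has its own witness $x_n$, and we put $\langle x_n,i\rangle$ into $V$ for all $i\leq G_s(x_n)$. Whenever a new computation $\Phi_n^{X\oplus V}(n)$ appears, every $m\geq n$ receives a fresh witness larger than its use. Since $G_s$ converges, each witness contributes finitely many numbers. By induction, each $n$ has a final witness, and the computation $\Phi_n^{X\oplus V}(n)$ appears anew only finitely often. Hence $(X\oplus V)'\equiv_T X'$. The function
\[
g^X(x)=\min\{i\mid\langle x,i\rangle\notin V\}
\]
is total and computable in $V$, and it exceeds $G$ at every final witness. So $g^X\not\leq_{PR}J^X$.

This enumeration is uniform in $X$. By Fact \ref{fact:classical}(c), there is a $\Sigma^0_2$ set $C\geq_T\emptyset'$ with $C\oplus V^C\equiv_T\emptyset''$. Then $C'\equiv_T(C\oplus V^C)'\equiv_T\emptyset'''$, so $C$ is high over $\emptyset'$. The total $\Delta^0_3$ function $g^C$ shows that $J^C\notin\cone(\Delta^0_3)$.

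\medskip

\emph{Computing the isomorphisms:} Apply Lemma \ref{lem:main} with this $C$ and with $D=\emptyset''$, and let $L$ be a punctual copy of $L^+(F)$. By Lemmas \ref{lem:lower} and \ref{lem:upper}, $L$ has strong degree of categoricity $\mathbf{0}''$.

Let $B$ be any punctual copy, and take $h:L\to B$ from Lemma \ref{lem:upper}. The relation $|[a]|\geq r$ is c.e.\ in $\emptyset'$, and hence in $C$. So $|[a]|$ can be read from five values of $J^C$, and one further value gives $h(a)=\psi(a,|[a]|)$. The same applies to $h^{-1}$. Therefore $h,h^{-1}\leq_{PR}J^C$, and $J^C\in\prcat(L)$. Theorem \ref{thm:differ} is proved.
\end{proof}

\begin{remark}
We do not know whether every degree of categoricity of a linear order strictly between $\mathbf{0}'$ and $\mathbf{0}''$ is high over $\mathbf{0}'$. Also, our orders are $\Delta^0_3$-categorical, but we do not claim that they are relatively so. It remains open whether the spectrum of every infinite relatively $\Delta^0_3$-categorical punctual linear order is one of the three cones in Theorem \ref{thm:known}.
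\end{remark}

\begin{thebibliography}{DKL$^+$15}

\bibitem[BK21]{bk21}
N.~Bazhenov and I.~Kalimullin.
Punctual categoricity spectra of computably categorical structures.
\emph{Algebra and Logic}, 60:223--228, 2021.

\bibitem[BKN26a]{bkn26a}
N.~Bazhenov, H.~T. Koh, and K.~M. Ng.
Primitive recursive categoricity spectra.
arXiv:2603.08006, 2026.

\bibitem[BKN26b]{bkn26b}
N.~Bazhenov, H.~T. Koh, and K.~M. Ng.
Primitive recursive categoricity spectra of functional structures.
arXiv:2603.08010, 2026.

\bibitem[CN22]{cn22}
B.~F. Csima and K.~M. Ng.
Every $\Delta^0_2$ degree is a strong degree of categoricity.
\emph{Journal of Mathematical Logic}, 22, 2022.

\bibitem[DKL$^+$15]{dkllmt15}
R.~G. Downey, A.~M. Kach, S.~Lempp, A.~E.~M. Lewis-Pye, A.~Montalb\'an, and D.~D. Turetsky.
The complexity of computable categoricity.
\emph{Advances in Mathematics}, 268:423--466, 2015.

\bibitem[FKM10]{fkm10}
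E.~B. Fokina, I.~Kalimullin, and R.~Miller.
Degrees of categoricity of computable structures.
\emph{Archive for Mathematical Logic}, 49:51--67, 2010.

\bibitem[Fro15]{fro15}
A.~N. Frolov.
Effective categoricity of computable linear orderings.
\emph{Algebra and Logic}, 54:415--417, 2015.

\bibitem[FZ09]{fz09}
A.~N. Frolov and M.~V. Zubkov.
Increasing $\eta$-representable degrees.
\emph{Mathematical Logic Quarterly}, 55:633--636, 2009.

\bibitem[GD80]{gd80}
S.~S. Goncharov and V.~D. Dzgoev.
Autostability of models.
\emph{Algebra and Logic}, 19:28--37, 1980.

\bibitem[JS83]{js83}
C.~G. Jockusch, Jr. and R.~A. Shore.
Pseudo jump operators. I: The r.e.\ case.
\emph{Transactions of the American Mathematical Society}, 275:599--609, 1983.

\bibitem[KM21]{km21}
I.~Kalimullin and A.~Melnikov.
Punctual categoricity relative to a computable oracle.
\emph{Lobachevskii Journal of Mathematics}, 42:735--742, 2021.

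\bibitem[KMN17]{kmn17}
I.~Kalimullin, A.~Melnikov, and K.~M. Ng.
Algebraic structures computable without delay.
\emph{Theoretical Computer Science}, 674:73--98, 2017.

\bibitem[Mar66]{martin66}
D.~A. Martin.
Classes of recursively enumerable sets and degrees of unsolvability.
\emph{Zeitschrift f\"ur mathematische Logik und Grundlagen der Mathematik}, 12:295--310, 1966.

\bibitem[McC03]{mccoy03}
C.~F.~D. McCoy.
$\Delta^0_2$-categoricity in Boolean algebras and linear orderings.
\emph{Annals of Pure and Applied Logic}, 119:85--120, 2003.

\bibitem[Rem81]{rem81}
J.~B. Remmel.
Recursively categorical linear orderings.
\emph{Proceedings of the American Mathematical Society}, 83:387--391, 1981.

\bibitem[Soa87]{soare87}
R.~I. Soare.
\emph{Recursively Enumerable Sets and Degrees}.
Springer, 1987.

\end{thebibliography}

\end{document}
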